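\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\qaf}{U_q(\hat{\mathfrak{g}})}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\allowdisplaybreaks

\title[Cyclotomic quotients and Weyl modules]{Cyclotomic quotients of quantum affine algebras via Weyl modules}
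\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The positive half of a quantum affine algebra has a family of quotients, obtained by requiring each Drinfeld current to be annihilated by a given polynomial. We prove Zhang's conjecture that all these quotients are finite-dimensional, and we express their dimensions through ideals attached to a quiver. For the quantum affinization of a symmetrizable Kac--Moody algebra, we show that the conjecture holds exactly when no two nodes satisfy $c_{ij},c_{ji}\leq -2$.

We deduce that one linear relation among the modes of one current forces a representation of the whole quantum affine algebra to have finite-dimensional image. We also obtain explicit denominators for unitriangular R-matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Glie$ be a complex simple Lie algebra with set of Dynkin nodes $I$, and let $q\in\BC^\times$ have infinite order. The quantum affine algebra $U=\qaf$ of level zero has a triangular decomposition $U^-\otimes U^0\otimes U^+$. Its halves $U^\pm$ are generated by the modes of the Drinfeld currents
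$$x_i^\pm(u)=\sum_{m\in\BZ}x^\pm_{i,m}u^m\qquad(i\in I).$$
On a finite-dimensional representation, each current is annihilated by a polynomial in $u$; this goes back to Beck--Kac \cite{BeK}. For a tuple $\Bp=(\Bp_i(u))_{i\in I}$ of polynomials with constant term $1$, one is thus led to the algebras
$$\BA_\Bp^\pm:=U^\pm/\big(\text{coefficients of }\Bp_i(u)x_i^\pm(u),\ i\in I\big).$$
We call them \emph{cyclotomic quotients}, by analogy with Hecke algebras.

These algebras were introduced by Zhang \cite{Z}. He showed that a unitriangular factor of the universal R-matrix, once projected to $\BA_\Bp^\pm$, is the conjugate of a Theta series by a T-series. He conjectured that $\BA^\pm_\Bp$ is always finite-dimensional \cite[Remark 3.2]{Z}, and checked this for polynomials of degree one in general position. The poles of Drinfeld currents had been studied earlier on finite-dimensional modules. Young \cite{Y} decomposed the currents into $\ell$-root operators, one family for each pole. For irreducible modules over Yangians, Gautam--Wendlandt \cite{GW} identified the poles with the zeros of Baxter polynomials. The conjecture asks for a converse to the result of Beck--Kac: prescribing the poles should force finiteness.

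\medskip

Our first result proves the conjecture, with bounds. Put $n_i=\deg\Bp_i$ and $N=\sum_in_i$, and let $V_i$ be an $i$th fundamental representation of $U$. Then (Theorems \ref{thm: lower} and \ref{thm: finite type})
$$2^N\ \leq\ \dim\BA_\Bp^\pm\ \leq\ \prod_{i\in I}(\dim V_i)^{n_i}.$$
The roots of $\Bp$ are the vertices of a finite quiver $\Gamma_\Bp$, and the lower bound is attained exactly when this quiver has no oriented cycle. For every $\Bp$ there is a linear isomorphism (Theorem \ref{thm: formula})
$$\BA_\Bp^\pm\ \cong\ \bigoplus_v\,(\Fa_v/\Fq_v\Fa_v)^{\sgn}.$$
Here $v$ runs over the dimension vectors of $\Gamma_\Bp$. The ideals $\Fa_v$ and $\Fq_v$ of a polynomial ring depend only on the quiver and on the multiplicities of the roots.

The upper bound comes from the local Weyl modules of Chari--Pressley \cite{CP2}. For $\mathfrak{sl}_2$, we show that the regular representation of $\BA^-_\Bp$ is a Weyl module. It follows in every type that $\BA_\Bp^-$ is a quotient, as a $U^-$-module, of an integrable module of highest $\ell$-weight.

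The conjecture makes sense for the quantum affinization of any symmetrizable Cartan matrix $(c_{ij})$, where Weyl modules are infinite-dimensional. Our second result determines its exact range of validity (Theorem \ref{thm: KM}):
$$\dim\BA^\pm_\Bp<\infty\ \text{ for all }\Bp\quad\Longleftrightarrow\quad\text{no pair $i,j$ satisfies $c_{ij}\leq-2$ and $c_{ji}\leq-2$.}$$
So it holds for all simply-laced Cartan matrices, and for all affine ones except $A_1^{(1)}$.

Our third result concerns a relation imposed on a single current. Let $\Glie$ be finite-dimensional again. If $x_i^+(u)$ is annihilated by a polynomial of degree $n$, then its modes generate a nilpotent ideal in the image of $U^+$, of index at most linear in $n$ (Theorem \ref{thm: Engel}). Moreover, every nonzero linear combination of the modes of one current generates an ideal of finite codimension in the whole algebra $U$ (Theorem \ref{thm: one relation}).

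As an application, the R-matrix in Zhang's formula has only finitely many weight components. We bound the orders of its poles, uniformly over all representations with given annihilators (Corollary \ref{cor: R}). The possible positions of the poles were found in \cite[Proposition 3.6]{Z}.

\medskip

Some questions are left open. We have no closed expression for the dimension when $\Gamma_\Bp$ has oriented cycles. The slope in our nilpotency bound is shown to be optimal only in type A. Our counterexamples concern the algebra defined by the Drinfeld--Serre relations, and we do not know whether they survive in its image in the shuffle algebra.

\medskip

Section \ref{sec: gen} fixes notation and states the results that we quote. Section \ref{sec: quiver} introduces the quiver of poles and proves the dimension formula. Finite-dimensionality is settled in Section \ref{sec: Weyl}. Section \ref{sec: single} treats relations on a single current, and Section \ref{sec: R} returns to R-matrices.

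\section{Generalities on quantum affinizations}\label{sec: gen}

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Choose positive integers $d_i$ such that $b_{ij}:=d_ic_{ij}$ is symmetric, and put $q_i:=q^{d_i}$. The ground field is $\BC$, and $q$ is not a root of unity. We write $\BN=\BZ_{\geq0}$ and $\BQ_+=\bigoplus_i\BN\alpha_i$.

\subsection{Generators and relations}
The algebra $U$ is generated by the coefficients of the series
$$x_i^\pm(u)=\sum_{m\in\BZ}x^\pm_{i,m}u^m,\qquad \phi_i^\pm(u)=\sum_{\pm m\geq0}\phi^\pm_{i,m}u^m\qquad(i\in I).$$
For a word $\Bi=i_1\cdots i_k$ and $F\in\BC[z_1^{\pm1},\dots,z_k^{\pm1}]$, define $x^\pm_\Bi[F]$ by linearity from
$$x^\pm_\Bi[z_1^{m_1}\cdots z_k^{m_k}]:=x^\pm_{i_1,m_1}\cdots x^\pm_{i_k,m_k}.$$
The relations say that the $\phi^\pm_{i,m}$ commute, that $\phi^+_{i,0}\phi^-_{i,0}=1$, and that for all Laurent polynomials $f,F$ and $\varepsilon=\pm$:
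\begin{gather}
[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\frac{\phi^+_{i,m+n}-\phi^-_{i,m+n}}{q_i-q_i^{-1}},\label{rel: pm}\\
\phi_i^\varepsilon(u)\,x_j^\pm[(1-q^{\pm b_{ij}}uz)f(z)]=x_j^\pm[(q^{\pm b_{ij}}-uz)f(z)]\,\phi_i^\varepsilon(u),\label{rel: phi}\\
x^\pm_{ij}[(z_1-q^{\pm b_{ij}}z_2)F(z_1,z_2)]=x^\pm_{ji}[(q^{\pm b_{ij}}z_2-z_1)F(z_2,z_1)].\label{rel: quad}
\end{gather}
In addition, for $i\neq j$ and $n=1-c_{ij}$ we impose the Drinfeld--Serre relations
\begin{equation}\label{rel: Serre}
\sum_{\sigma\in\FS_n}\sum_{k=0}^n(-1)^k\genfrac{[}{]}{0pt}{}{n}{k}_{q_i}
x^\pm_{i,m_{\sigma(1)}}\cdots x^\pm_{i,m_{\sigma(k)}}\,x^\pm_{j,l}\,x^\pm_{i,m_{\sigma(k+1)}}\cdots x^\pm_{i,m_{\sigma(n)}}=0.
\end{equation}
In finite type, $U$ is the algebra $\qaf$ of the introduction.

Let $U^+$, $U^-$ and $U^0$ be generated by the $x^+_{i,m}$, the $x^-_{i,m}$ and the $\phi^\pm_{i,m}$ respectively. By \cite[\S3]{H}, multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, and each factor is presented by those relations above that involve only its generators. The halves $U^\pm$ are graded by $\pm\BQ_+$. We write $U_i$ and $U_i^-$ for the subalgebras of $U$ and $U^-$ generated by the generators of index $i$.

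There is an anti-automorphism of $U$ that fixes $U^0$ and exchanges $x^+_{i,m}$ with $x^-_{i,m}$. It identifies $\BA^+_\Bp$ with the opposite algebra of $\BA^-_\Bp$. We therefore work with the negative half, and abbreviate $x_\Bi[F]:=x^-_\Bi[F]$ and $\BA_\Bp:=\BA_\Bp^-$.

Put $h_{i,\pm1}:=\phi^\mp_{i,0}\phi^\pm_{i,\pm1}$. Relation \eqref{rel: phi} implies
\begin{equation}\label{equ: h}
[h_{i,\pm1},x^\varepsilon_{j,m}]=\gamma\,x^\varepsilon_{j,m\pm1},
\end{equation}
where $\gamma$ does not depend on $m$ and is nonzero if $b_{ij}\neq0$. It also implies
\begin{equation}\label{equ: g}
\phi_j^\pm(u)\,x_\Bi[F]=x_\Bi\Big[F\prod_{l=1}^kg_{j\,i_l}(uz_l)\Big]\phi_j^\pm(u),\qquad g_{ij}(w):=\frac{q^{-b_{ij}}-w}{1-q^{-b_{ij}}w},
\end{equation}
with the rational functions expanded in powers of $u^{\pm1}$.

Let $\psi=(\psi_i(u))_{i\in I}$ be a tuple of rational functions, regular at $0$ and $\infty$. It is an \emph{$\ell$-weight} of a $U^0$-module if the $\phi_i^\pm(u)$ have a common generalized eigenvector whose eigenvalues are the expansions of the $\psi_i(u)$. For a finitely supported function $v:I\times\BC^\times\to\BN$, define $\psi^v$ by
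$$\psi^v_i(u):=\psi_i(u)\prod_{(j,a)}g_{ij}(au)^{v_{j,a}}.$$

\begin{rem}\label{rem: l-weights}
Let $y$ be an eigenvector of $U^0$ of $\ell$-weight $\psi$. Assume that the map $F\mapsto x_\Bi[F]y$ vanishes on an ideal of finite codimension. The quotient by this ideal is a product of local rings, indexed by points $(a_1,\dots,a_k)$. By \eqref{equ: g}, the image of such a local ring consists of generalized eigenvectors of $\ell$-weight $\psi^v$, where $v$ counts the pairs $(i_l,a_l)$.
\end{rem}

\subsection{Rank one}
For $I=\{i\}$, the algebra $U$ is the quantum loop algebra of $\mathfrak{sl}_2$ with parameter $q_i$. It is a Hopf algebra, and $x^\pm_{i,0}$ are among its Drinfeld--Jimbo generators. Put
$$y_{i,a}(u):=q_i\,\frac{1-q_i^{-2}au}{1-au}\qquad(a\in\BC^\times).$$
Since $q$ is not a root of unity, the functions $y_{i,a}$ for $a\in\BC^\times$ are multiplicatively independent, and so are the functions $g_{ii}(au)$.

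\begin{prop}\cite{CP1,FR,C}\label{prop: sl2}
Assume $I=\{i\}$.
\begin{itemize}
\item[(1)] There are two-dimensional modules $V(a)$ with $\ell$-weights $y_{i,a}(u)$ and $y_{i,a}(u)g_{ii}(au)$. On $V(a_1)\otimes\cdots\otimes V(a_n)$, each element of $U$ acts by a matrix of Laurent polynomials in the $a_k$. The $\ell$-weights of this module, with multiplicities, are the products of those of its factors.
\item[(2)] After a permutation of the factors, this module is generated by a vector of $\ell$-weight $\prod_ky_{i,a_k}$ that is killed by all the $x^+_{i,m}$.
\item[(3)] A finite-dimensional irreducible module is determined by its highest $\ell$-weight, which has the form $\pm\prod_ky_{i,a_k}$.
\end{itemize}
\end{prop}

\subsection{The shuffle map}
Order $I$ totally. Put $\omega_{ij}(z,w):=1$ if $b_{ij}=0$, and otherwise
$$\omega_{ij}(z,w):=q^{-b_{ij}}z-w\quad(i\leq j),\qquad\omega_{ij}(z,w):=w-q^{-b_{ij}}z\quad(i>j).$$
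For $\beta=\sum_i\beta_i\alpha_i\in\BQ_+$, let $R_\beta$ be the ring of Laurent polynomials in variables $z_{i,k}$ with $1\leq k\leq\beta_i$. The group $\FS_\beta=\prod_i\FS_{\beta_i}$ acts on it. Given a word $\Bi$ of weight $\beta$, we identify $z_l$ with $z_{i,k}$ when $i_l$ is the $k$th occurrence of $i$.

\begin{theorem}\label{thm: shuffle}
There is a well-defined linear map $\Upsilon:U^-_{-\beta}\to R_\beta$ given by
$$\Upsilon(x_\Bi[F])=\sum_{\sigma\in\FS_\beta}\sgn(\sigma)\,\sigma\Big(F\prod_{k<l}\omega_{i_ki_l}(z_k,z_l)\Big).$$
It is injective if $C$ is of finite type.
\end{theorem}

This is the homomorphism to the Feigin--Odesskii shuffle algebra, with denominators cleared. See \cite{E,DJ} for its existence and \cite{NT,N2} for its injectivity. Our proofs of finite-dimensionality of $\BA_\Bp$ do not use the injectivity.

\section{The quiver of poles}\label{sec: quiver}

In this section $C$ is arbitrary. We split the currents according to their poles and reduce the size of $\BA_\Bp$ to commutative algebra. Write
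$$\Bp_i(u)=\prod_{a\in\BC^\times}(1-au)^{m_{i,a}},\qquad\overline{\Bp}_i(z):=\prod_{a\in\BC^\times}(z-a)^{m_{i,a}},$$
and keep the notation $n_i=\deg\Bp_i$ and $N=\sum_in_i$. The kernel of $U^-\to\BA_\Bp$ is spanned by the elements
\begin{equation}\label{equ: kernel}
x_\Bi[F]\qquad\text{with }F\in\big(\overline{\Bp}_{i_1}(z_1),\dots,\overline{\Bp}_{i_k}(z_k)\big).
\end{equation}

\begin{defi}
The \emph{quiver of poles} $\Gamma_\Bp$ has as vertices the pairs $s=(i,a)$ with $m_s>0$. There is an arrow $(i,a)\to(j,a')$ if $b_{ij}\neq0$ and $a'=q^{-b_{ij}}a$.
\end{defi}

This quiver has neither loops nor $2$-cycles. Up to orientation, its arrows are those of the quiver of Hernandez--Leclerc \cite{HL}.

\subsection{Straightening}
For a vertex $s=(i,a)$, put $O_s:=\BC[z]/(z-a)^{m_s}$. The ring $\BC[z^{\pm1}]/(\overline{\Bp}_i)$ is the product of the $O_{(i,a)}$. So we have subspaces
$$X_s:=x_i[O_s]\subset\BA_\Bp,$$
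which generate $\BA_\Bp$. They are spanned by Young's $\ell$-root operators \cite{Y}.

\begin{lem}\label{lem: straight}
Let $s$ and $t$ be distinct vertices of $\Gamma_\Bp$.
\begin{itemize}
\item[(1)] If there is no arrow $s\to t$, then $X_tX_s\subset X_sX_t$.
\item[(2)] For every vertex $s$ and every $k\in\BN$, we have $\dim X_s^k\leq\binom{m_s}{k}$.
\item[(3)] If $\Gamma_\Bp$ has no oriented cycle, then $\BA_\Bp$ is spanned by suitably ordered products $\prod_sX_s^{k_s}$ with $0\leq k_s\leq m_s$. In particular $\dim\BA_\Bp\leq2^N$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $s=(i,a)$ and $t=(j,a')$. If $b_{ij}=0$, use \eqref{rel: Serre}. Otherwise $z_1-q^{-b_{ij}}z_2$ is invertible in $O_t\otimes O_s$, and we use \eqref{rel: quad}.

(2) For $j=i$, relation \eqref{rel: quad} says that $x_{ii}[(z_1-q_i^{-2}z_2)G]=0$ for symmetric $G$. The product $\Delta=\prod_{l<l'}(z_l-q_i^{-2}z_{l'})$ is invertible in $O_s^{\otimes k}$, and $\Delta/(z_l-q_i^{-2}z_{l+1})$ is symmetric in $z_l,z_{l+1}$. So the map
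$$O_s^{\otimes k}\longrightarrow X_s^k,\qquad G\longmapsto x_{i\cdots i}[\Delta G]$$
is surjective and kills every $G$ fixed by an adjacent transposition. It therefore factors through $\Lambda^kO_s$.

(3) Order the vertices so that $s\to t$ implies $s<t$. By (1), every product of the $X_s$ lies in a product whose indices decrease weakly from left to right. Now apply (2).
\end{proof}

In rank one the quiver is a union of linear quivers, so (3) always applies.

\subsection{The dimension formula}
Let $v=(v_s)$ be a dimension vector of $\Gamma_\Bp$. Consider the quiver whose vertices are the pairs $\alpha=(s,k)$ with $1\leq k\leq v_s$, with an arrow $(s,k)\to(t,l)$ whenever $s\to t$. Let $P_v$ be the polynomial ring with one variable $t_\alpha$ for each such pair. It carries an action of $\FS_v=\prod_s\FS_{v_s}$.

\begin{defi}
Let $\Fa_v\subset P_v$ be the ideal generated by the products
$$\prod_{\alpha\to\alpha',\ \alpha<\alpha'}(t_\alpha-t_{\alpha'}),$$
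one for each total order $<$ on the pairs. Let $\Fq_v$ be the ideal generated by the powers $t_{(s,k)}^{m_s}$. We denote by
$$H_v:=(\Fa_v/\Fq_v\Fa_v)^{\sgn}$$
the subspace on which $\FS_v$ acts by the sign character.
\end{defi}

\begin{theorem}\label{thm: formula}
There is a linear surjection $\BA_\Bp\to\bigoplus_vH_v$. It preserves weights if $H_v$ is given the weight $-\sum_{(i,a)}v_{i,a}\alpha_i$. It is bijective if $C$ is of finite type.
\end{theorem}

\begin{proof}
Fix $\beta\in\BQ_+$. To each total order on the variables of $R_\beta$ attach the product of the $\omega_{ij}(z_{i,k},z_{j,l})$ over all pairs with $z_{i,k}$ before $z_{j,l}$. Let $\mathfrak A$ be the ideal generated by these products, and $\mathfrak Q$ the ideal generated by the $\overline{\Bp}_i(z_{i,k})$.

Every total order is an $\FS_\beta$-translate of one that comes from a word. So the image of $\Upsilon$ is $\mathfrak A^{\sgn}$, and the span of the elements \eqref{equ: kernel} of weight $-\beta$ is mapped onto $(\mathfrak{QA})^{\sgn}$. We obtain a surjection
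$$(\BA_\Bp)_{-\beta}\longrightarrow(\mathfrak A/\mathfrak{QA})^{\sgn},$$
which is bijective when $\Upsilon$ is injective.

The module $\mathfrak A/\mathfrak{QA}$ is the direct sum of its localizations at the zeros of $\mathfrak Q$. The $\FS_\beta$-orbits of these zeros correspond to the dimension vectors $v$ of weight $\beta$, with stabilizers $\FS_v$. At a zero of type $v$, label the variables by the pairs $\alpha=((i,a),k)$ and write $z_\alpha=a(1+t_\alpha)$.

In these coordinates $\mathfrak Q$ localizes to $\Fq_v$. A factor $\omega_{ij}(z_\alpha,z_{\alpha'})$ is a nonzero multiple of $t_\alpha-t_{\alpha'}$ if $\alpha\to\alpha'$, and is a local unit otherwise. Hence the localization of $\mathfrak A/\mathfrak{QA}$ is $\Fa_v/\Fq_v\Fa_v$. By Frobenius reciprocity, the orbit contributes $H_v$ to the sign component.
\end{proof}

\begin{theorem}\label{thm: lower}
We have $\dim\BA_\Bp\geq2^N$, with equality if and only if $\Gamma_\Bp$ has no oriented cycle.
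\end{theorem}

\begin{proof}
\noindent{\bf Step 1: deformation of the roots.} We show that
\begin{equation}\label{equ: binom}
\dim H_v\geq\prod_s\binom{m_s}{v_s}.
\end{equation}
Choose $N$ distinct numbers $\lambda_{s,l}$ with $1\leq l\leq m_s$. Let $\Fq^\epsilon\subset P_v[\epsilon]$ be generated by the polynomials $\prod_l(t_{(s,k)}-\epsilon\lambda_{s,l})$. The sign component $M$ of $\Fa_v[\epsilon]/\Fq^\epsilon\Fa_v[\epsilon]$ is a finitely generated $\BC[\epsilon]$-module. Its fiber at $\epsilon=c$ is $(\Fa_v/\Fq^c\Fa_v)^{\sgn}$.

For $c\neq0$, let $Z$ be the set of zeros of $\Fq^c$ with pairwise distinct coordinates. The generators of $\Fa_v$ vanish nowhere on $Z$, so evaluation maps $\Fa_v/\Fq^c\Fa_v$ onto $\BC^Z$. The group $\FS_v$ acts freely on $Z$, with $\prod_s\binom{m_s}{v_s}$ orbits. So the rank of $M$ is at least this number, and so is the dimension of its fiber $H_v$ at $0$.

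Summing \eqref{equ: binom} over $v$ gives $\dim\BA_\Bp\geq2^N$. If there is no oriented cycle, equality follows from Lemma \ref{lem: straight}(3).

\medskip

\noindent{\bf Step 2: oriented cycles.} Let $S$ be the vertex set of an oriented cycle and $v$ its indicator function. Then $\FS_v$ is trivial. We show that \eqref{equ: binom} is strict.

Work in the regular local ring of $P_v$ at the origin. There $\Fq_v$ is a parameter ideal of multiplicity $\prod_{s\in S}m_s$, and $\Fa_v$ is a module of rank one. If equality holds in \eqref{equ: binom}, then the length of $\Fa_v/\Fq_v\Fa_v$ equals the multiplicity of $\Fq_v$ on $\Fa_v$. So $\Fa_v$ is a maximal Cohen--Macaulay module \cite[Chapter 4]{BH}. By the Auslander--Buchsbaum formula it is free, hence generated by one of its defining products.

Because of the cycle, this product has a factor $t_\alpha-t_{\alpha'}$ with $\alpha\to\alpha'$. There is no arrow $\alpha'\to\alpha$, so this factor does not divide the product attached to an order with $\alpha'<\alpha$. This is a contradiction.
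\end{proof}

\begin{example}
Take $\Glie=\mathfrak{sl}_3$, with $\Bp_1=(1-u)(1-q^{-2}u)$ and $\Bp_2=1-q^{-1}u$. The quiver is the triangle
$$(1,1)\to(1,q^{-2})\to(2,q^{-1})\to(1,1).$$
Each $X_s$ is a line $\BC x_s$. By \eqref{rel: quad} we have $x_s^2=0$, and $x_sx_t=0$ for $s\to t$. So a nonzero monomial, read from right to left, follows the triangle.

The three cubic monomials correspond to nonzero multiples of $t_1-t_2$, $t_2-t_3$ and $t_3-t_1$. They satisfy one linear relation, with nonzero coefficients. Multiplying it by a generator shows that the quartic monomials vanish. Hence $\dim\BA_\Bp=1+3+3+2=9$, while $2^N=8$.
\end{example}

\section{Weyl modules and finite-dimensionality}\label{sec: Weyl}

We now bring in the positive currents. They do not act on $\BA_\Bp$ in general, but they act on a larger module, whose integrability bounds $\BA_\Bp$. Put
$$\psi_i(u):=\prod_ay_{i,a}(u)^{m_{i,a}}=q_i^{n_i}\,\frac{\Bp_i(q_i^{-2}u)}{\Bp_i(u)}.$$
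Let $K(\Bp_i)$ be the two-sided ideal of the subalgebra $U_i^-$ generated by the coefficients of $\Bp_i(u)x_i^-(u)$. By \eqref{equ: g}, if $y$ is an eigenvector of $U^0$, then $K(\Bp_i)y$ is stable under $U^0$.

\subsection{A Weyl module that covers the quotient}

\begin{lem}\label{lem: rank one}
Let $y$ be a vector in a $U_i$-module which is killed by all the $x^+_{i,m}$ and satisfies $\phi_i^\pm(u)y=\psi_i(u)y$. Then $K(\Bp_i)y$ is a $U_i$-submodule.
\end{lem}

\begin{proof}
We may assume that $I=\{i\}$ and that $y$ generates the Verma module $M\cong U^-$. Write $\Bp_i(u)=\prod_{k=1}^n(1-a_ku)$ and $V=V(a_1)\otimes\cdots\otimes V(a_n)$.

We claim that $\Bp_i(u)x_i^-(u)$ acts on $V$ by zero. By Proposition \ref{prop: sl2}(1) and density, we may assume that the $a_k$ are distinct. The $\ell$-weights of $V$ are then the pairwise distinct functions
$$\psi_S=\psi_i(u)\prod_{k\in S}g_{ii}(a_ku),\qquad S\subset\{1,\dots,n\},$$
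so $V$ has an eigenbasis indexed by these subsets. Let $\mu(f)$ be the matrix entry of $x_i[f]$ from $S$ to $S'$. By \eqref{equ: g},
$$\psi_{S'}(u)\,\mu(f)=\psi_S(u)\,\mu\big(g_{ii}(uz)f\big).$$
The coefficient of $u$ shows that $\mu(zf)=a\mu(f)$ for a constant $a$. If $\mu\neq0$, then $a\neq0$, the functional $\mu$ is a multiple of evaluation at $a$, and $\psi_{S'}=\psi_S\,g_{ii}(au)$. By multiplicative independence, $a$ is one of the $a_k$. This proves the claim.

Order the factors as in Proposition \ref{prop: sl2}(2). We get a surjection $M\to V$ whose kernel contains $K(\Bp_i)y$. By Lemma \ref{lem: straight}(3), the codimension of $K(\Bp_i)y$ is at most $2^n=\dim V$. So it is the kernel, and hence a submodule.
\end{proof}

Return to an arbitrary $C$. Let $M=U^-y_0\cong U^-$ be the Verma module of highest $\ell$-weight $\psi$, and put
$$W(\Bp):=M\Big/\sum_{i\in I}U^-K(\Bp_i)y_0.$$
The arguments for (2) and (3) below are those used to construct integrable modules in \cite{CP2,Na,H}.

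\begin{prop}\label{prop: Weyl}
\begin{itemize}
\item[(1)] The space $W(\Bp)$ is a quotient $U$-module of $M$. The map $xy_0\mapsto x$ is a surjection of $U^-$-modules $W(\Bp)\to\BA_\Bp$, whose kernel is stable under $U^0$.
\item[(2)] The homogeneous components of $W(\Bp)$ for the grading by $-\BQ_+$ are finite-dimensional. Each $\ell$-weight of $W(\Bp)$ is $\psi^v$ for a finitely supported $v:I\times\BC^\times\to\BN$.
\item[(3)] The operators $x^\pm_{i,0}$ are locally nilpotent on $W(\Bp)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The subspace $K(\Bp_i)y_0$ is stable under $U^0$. It is stable under the $x^+_{i,m}$ by Lemma \ref{lem: rank one}, and it is killed by the $x^+_{j,m}$ with $j\neq i$. So $U^-K(\Bp_i)y_0$ is a submodule. The left ideal $\sum_iU^-K(\Bp_i)$ lies in the two-sided ideal that defines $\BA_\Bp$, which gives the surjection. Stability of the kernel follows from \eqref{equ: g} and \eqref{equ: kernel}.

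(2) Let $W_k$ be spanned by the products of at most $k$ modes applied to $y_0$. We construct nonzero polynomials $f_k$ such that $x_i[f_kf]W_k=0$ for all $i$ and $f$. Start with $f_0=\prod_i\overline{\Bp}_i$.

For $y\in W_k$, the map $F\mapsto x_{ij}[F]y$ kills the multiples of $f_k(z_2)$. By \eqref{rel: quad}, it also kills the multiples of $(z_1-q^{-b_{ij}}z_2)f_k(z_1)$. The ideal generated by these two polynomials contains $f_k(z_1)f_k(q^{b_{ij}}z_1)$. So we can take
$$f_{k+1}(z)=f_k(z)\prod_{i,j}f_k(q^{b_{ij}}z).$$
For a word $\Bi$ of length $k$, the map $F\mapsto x_\Bi[F]y_0$ now vanishes on the ideal $(f_k(z_1),\dots,f_k(z_k))$, which has finite codimension. We conclude by Remark \ref{rem: l-weights}.

(3) For $x^+_{i,0}$ this follows from the grading. Put $F_i=x^-_{i,0}$. Consider the elements $x\in U$ such that for every $k$ there is an $l$ with $F_i^lx\in UF_i^k$. They form a subalgebra. It contains the $x^-_{j,m}$ with $j\neq i$, by \eqref{rel: Serre}. It contains the Drinfeld--Jimbo generators of $U_i$, by their commutation and Serre relations with $F_i$. So it contains $U^-$. Finally, $F_i^{n_i+1}\in K(\Bp_i)$ by Lemma \ref{lem: straight}(3), so $F_i^{n_i+1}y_0=0$ in $W(\Bp)$.
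\end{proof}

\subsection{Finite type}
We can now prove Zhang's conjecture. For the numerical bound, and only for it, we use the dimension theorem for local Weyl modules (see \cite{CP2,BN} and the survey \cite{CH}). It states that a finite-dimensional module of highest $\ell$-weight $\psi$ has dimension at most $\prod_i(\dim V_i)^{n_i}$.

\begin{theorem}\label{thm: finite type}
Assume that $C$ is of finite type. Then $\BA^\pm_\Bp$ is finite-dimensional for every $\Bp$, and
$$\dim\BA_\Bp^\pm\leq\prod_{i\in I}(\dim V_i)^{n_i}.$$
\end{theorem}

\begin{proof}
Let $\varpi_i$ be the fundamental weights and $\lambda=\sum_in_i\varpi_i$. By Proposition \ref{prop: Weyl}, $W(\Bp)$ is an integrable $U_q(\Glie)$-module with finite-dimensional weight spaces and with weights in $\lambda-\BQ_+$. Its set of weights is stable under the longest element $w_0$ of the Weyl group. So each weight $\nu$ satisfies
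\begin{equation}\label{equ: weights}
w_0\lambda\leq\nu\leq\lambda.
\end{equation}
Thus $W(\Bp)$ is a finite-dimensional module of highest $\ell$-weight $\psi$, and it surjects onto $\BA_\Bp$.
\end{proof}

\begin{rem}
In a $U^-$-module annihilated by the $\Bp_i(u)x_i^-(u)$, every vector generates a submodule of dimension at most $\prod_i(\dim V_i)^{n_i}$. This applies to the shifted quantum affine algebras of \cite{FT}, whose negative currents satisfy the same relations. So a module of highest $\ell$-weight over such an algebra is finite-dimensional as soon as its negative currents have polynomial annihilators, and the bound does not depend on the shift.
\end{rem}

\begin{rem}
The spaces $H_v$ depend only on a quiver with multiplicities, so finiteness passes to other shuffle algebras. For instance, take one node and
$$\omega(z,w)=(r_1z-w)(r_2z-w)(r_3z-w),$$
where $r_1r_2r_3=1$ and $r_1,r_2$ are multiplicatively independent. The spaces $\mathfrak A^{\sgn}$ then form the shuffle realization of a half of quantum toroidal $\mathfrak{gl}_1$ \cite{N1}. The proof of Theorem \ref{thm: formula} identifies its cyclotomic quotients with $\bigoplus_vH_v$, for the quiver with arrows $a\to r_ka$. The rule $ar_1^kr_2^l\mapsto(i_0+k-l,q^{k+l})$ embeds each connected component as a full subquiver in type A of large rank. So these quotients are finite-dimensional too.
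\end{rem}

\subsection{Kac--Moody type}
Call $C$ \emph{strongly symmetrizable} if there is no pair $i,j$ with $c_{ij}\leq-2$ and $c_{ji}\leq-2$. In that case $-b_{ij}\in\{0,d_i,d_j\}$ for $i\neq j$, so that
\begin{equation}\label{equ: strong}
-b_{ij}<d_i+d_j.
\end{equation}

\begin{theorem}\label{thm: KM}
The algebras $\BA_\Bp^\pm$ are finite-dimensional for all $\Bp$ if and only if $C$ is strongly symmetrizable.
\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $C$ is strongly symmetrizable. The order on poles and the restriction to rank one are in the spirit of Frenkel--Mukhin \cite{FM1}.

\medskip

\noindent{\bf Step 1: an order on the poles.} For $s=(i,a)\in I\times\BC^\times$, put $s^-:=(i,aq_i^{-2})$ and
$$\mathcal N(s):=\{(j,aq^{b_{ij}+2d_il})\ |\ j\neq i,\ 0\leq l<-c_{ij}\}.$$
By telescoping,
$$g_{ii}(au)=y_{i,a}^{-1}\,y_{i,aq_i^2}^{-1},\qquad g_{ij}(au)=\prod_{0\leq l<-c_{ij}}y_{i,\,aq^{-b_{ij}-2d_il}}\quad(j\neq i).$$
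Therefore $\psi_i^v=\prod_ay_{i,a}^{e_{i,a}(v)}$, where
\begin{equation}\label{equ: e}
e_s(v):=m_s-v_s-v_{s^-}+\sum_{t\in\mathcal N(s)}v_t.
\end{equation}
Write $(j,a')\prec(i,a)$ if $a'q^{-d_j}=aq^{-d_i-k}$ for an integer $k>0$. This is a strict partial order, and $s^-\prec s$. For $0\leq l<-c_{ij}$, inequality \eqref{equ: strong} gives
$$b_{ij}+2d_il-d_j+d_i\leq-b_{ij}-d_i-d_j<0.$$
So $t\prec s$ for all $t\in\mathcal N(s)$.

It follows that $\psi^v$ determines $v$. Indeed, if $s$ is minimal with $v_s\neq v'_s$, then $e_s(v)\neq e_s(v')$.

\medskip

\noindent{\bf Step 2: a recursive inequality.} We claim that if $\psi^v$ is an $\ell$-weight of $W(\Bp)$, then
\begin{equation}\label{equ: recursion}
v_s\leq m_s+\sum_{t\in\mathcal N(s)}v_t\qquad\text{for all }s=(i,a).
\end{equation}
Take a homogeneous component of $W(\Bp)$ in which $\psi^v$ occurs. Add to it all the components whose degree differs from its own by a multiple of $\alpha_i$. By Proposition \ref{prop: Weyl}, the sum is an integrable $U_{q_i}(\mathfrak{sl}_2)$-module with finite-dimensional weight spaces and with weights bounded above. So it is finite-dimensional.

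The sum is also a module over the algebra generated by $U_i$ and $U^0$. Let $L$ be a composition factor in which $\psi^v$ occurs. Its top weight space contains an eigenvector $y$ of $U^0$, which is killed by the $x^+_{i,m}$. By Proposition \ref{prop: Weyl}(2), the $\ell$-weight of $y$ is $\psi^{v'}$ with $v'\geq0$. By Proposition \ref{prop: sl2}(3), all the exponents $e_{i,a'}(v')$ are nonnegative. Put
$$p'(u)=\prod_{a'}(1-a'u)^{e_{i,a'}(v')}.$$
By Lemma \ref{lem: rank one}, $K(p')y$ is a submodule of $L$. It does not contain $y$, so it is zero. Hence $L=U_i^-y$ is a quotient of the rank-one algebra $\BA_{p'}$.

Now apply Lemma \ref{lem: straight}(3), Remark \ref{rem: l-weights} and Step 1. They show that $v-v'$ is supported on $\{i\}\times\BC^\times$ and that $v_s-v'_s\leq e_s(v')$. Since $v'_{s^-}\geq0$, and $v'_t=v_t$ for $t\in\mathcal N(s)$, formula \eqref{equ: e} gives \eqref{equ: recursion}.

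\medskip

\noindent{\bf Step 3: finiteness.} Suppose that $X_{s_1}\cdots X_{s_k}\neq0$ in $\BA_\Bp$, and let $v$ count the vertices $s_l$. By Remark \ref{rem: l-weights} and Proposition \ref{prop: Weyl}, $\psi^v$ is an $\ell$-weight of $W(\Bp)$. So $v$ satisfies \eqref{equ: recursion}. Moreover $v$ vanishes outside the finite vertex set of $\Gamma_\Bp$. Induction along $\prec$ on this set bounds each $v_s$ in terms of $\Bp$. So $k$ is bounded, and $\BA_\Bp$ is finite-dimensional.

\medskip

\noindent{\bf Step 4: the converse.} Assume that $m:=-c_{ij}\geq2$ and $m':=-c_{ji}\geq2$. Let $i_0i_1i_2\cdots$ be the periodic word whose period is
$$i^2\,j^2\,i^m\,j^{m'}.$$
Put $a_0=1$ and $a_{k+1}=q^{-b_{i_ki_{k+1}}}a_k$. One period has $m$ steps from $i$ to $i$, then $m'$ steps from $j$ to $j$, and four changes of letter. Since
$$2d_im+2d_jm'+4b_{ij}=0,$$
the sequence $(a_k)$ is periodic. On a vector space with basis $(\xi_k)_{k\in\BN}$, define
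$$x_l[f]\,\xi_k:=\delta_{l,i_k}\,f(a_k)\,\xi_{k+1}\qquad(l\in I).$$
Both sides of \eqref{rel: quad} act by zero, by the choice of the $a_k$.

A monomial in the Serre relation for $(i,j)$ can act nontrivially only if some $m+2$ consecutive letters of our word contain exactly one $j$. Each block of $j$'s has length at least $2$, so this $j$ would be at one end. The other letters would be $m+1$ consecutive $i$'s, which do not occur. The same argument applies to $(j,i)$. The remaining Serre relations involve a node whose current acts by zero.

We have constructed an infinite-dimensional cyclic $U^-$-module. Let $\Bp_l(u)$ be the product of the factors $1-au$ over the finitely many values $a=a_k$ with $i_k=l$. The action factors through $\BA_\Bp$, which is therefore infinite-dimensional.
\end{proof}

\begin{example}
In type $A_1^{(1)}$ with $d_0=d_1=1$, Step 4 shows that $\BA_\Bp$ is infinite-dimensional for $\Bp_0=\Bp_1=(1-u)(1-q^{-2}u)$. Every other affine Cartan matrix is strongly symmetrizable.
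\end{example}

\section{Relations on a single current}\label{sec: single}

In this section only one current is assumed to have an annihilator. We first study the effect on one half of $U$, and then on the whole algebra. Throughout, $p(u)$ is a polynomial of degree $n$ with constant term $1$.

\subsection{Nilpotency}
For $C$ of finite type, let $\kappa_i$ be the coefficient of $\alpha_i$ in $\varpi_i-w_0\varpi_i$.

\begin{theorem}\label{thm: Engel}
Assume that $C$ is of finite type, and fix $i\in I$. In the quotient of $U^\pm$ by the coefficients of $p(u)x_i^\pm(u)$, every product of modes with more than $\kappa_in$ factors of index $i$ is zero.
\end{theorem}

\begin{proof}
Let $\BE$ be the quotient of $U^-$. Let $Y_k\subset\BE$ be the set of products of $k$ modes, none of index $i$. The left ideals $\BE^{(k)}$ generated by the $Y_k$ form a decreasing filtration of $\BE=\BE^{(0)}$. In each weight they vanish for large $k$.

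Take $\Bp_i=p$ and $\Bp_j=1$ for $j\neq i$. The class of $y\in Y_k$ in $\BE^{(k)}/\BE^{(k+1)}$ is killed by $K(p)$ and by all the modes of index $j\neq i$. So it generates a quotient of the $U^-$-module $W(\Bp)$. By \eqref{equ: weights}, this class is killed by every product with more than $\kappa_in$ factors of index $i$. As $y$ itself has no such factor, $\BE^{(k)}/\BE^{(k+1)}$ vanishes in every weight $-\beta$ with $\beta_i>\kappa_in$. The same is then true of $\BE$.
\end{proof}

\begin{rem}
For $\mathfrak{sl}_{r+1}$ we have $\kappa_i=\min(i,r+1-i)$, and this slope is optimal. Consider the evaluation module of highest weight $k\varpi_i$. It has an eigenbasis with distinct $\ell$-weights, indexed by the tableaux of rectangular shape $i\times k$; see \cite{FM2}. As in Lemma \ref{lem: rank one}, the poles of $x_i^-(u)$ are simple. They correspond to the contents of the boxes in which an entry $i$ can become $i+1$, and there are $k+\kappa_i-1$ such contents. On the other hand, reaching the lowest weight takes $\kappa_ik$ factors of index $i$.
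\end{rem}

\subsection{Ideals of finite codimension}

\begin{prop}\label{prop: one relation}
Assume $I=\{i\}$. The quotient $\overline U$ of $U$ by the coefficients of $p(u)x_i^-(u)$ is finite-dimensional.
\end{prop}

\begin{proof}
We drop the index $i$ and write $q$ for $q_i$. Bars denote images in $\overline U$, and $K:=\phi_0^+$.

\medskip

\noindent{\bf Step 1: the negative and Cartan parts.} By Lemma \ref{lem: straight}(3), $\overline U{}^-$ is finite-dimensional and $(x_0^-)^{n+1}=0$. On any $U_q(\mathfrak{sl}_2)$-module, the latter relation forces $K$ to be diagonalizable with eigenvalues among the $\pm q^l$, $|l|\leq n$; see the proof of \cite[Proposition 2.3]{J}. Applied to the regular module, this shows that every product of $n+1$ positive modes vanishes in $\overline U$.

Taking the commutator with $x_0^+$ gives $p(u)\phi^+(u)=p(u)\phi^-(u)$. Both sides are therefore equal to a polynomial $P(u)=\sum_{k=0}^nP_ku^k$. Here $P_0=K$, and $P_n$ is a nonzero multiple of $K^{-1}$. So the commutative algebra $\overline U{}^0$ is generated by $P_0,\dots,P_n$.

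\medskip

\noindent{\bf Step 2: finiteness over the Cartan part.} Put $P_k=0$ for $k\notin[0,n]$. Multiplying \eqref{rel: phi} by $p(u)$, we get for all $k,l\in\BZ$
$$P_{k+1}x^+_l-q^2P_kx^+_{l+1}=q^2x^+_lP_{k+1}-x^+_{l+1}P_k.$$
Take $l=m-k-1$, multiply by $q^{2k+2}$ and sum over $k$. The right-hand side telescopes to zero, and we obtain
$$(1-q^4)\sum_{k=0}^nq^{2k}P_k\,x^+_{m-k}=0\qquad(m\in\BZ).$$
Since $P_0$ and $P_n$ are invertible, $\mathcal X:=\sum_m\overline U{}^0x_m^+$ is a finitely generated left $\overline U{}^0$-module. By \eqref{rel: phi} it is stable under right multiplication by $\overline U{}^0$, so its powers are finitely generated as well. Now
$$\overline U=\big(\overline U{}^0+\mathcal X+\cdots+\mathcal X^n\big)\,\overline U{}^-.$$
Hence $\overline U$ is a finitely generated left $\overline U{}^0$-module.

\medskip

\noindent{\bf Step 3: the spectrum of the Cartan part.} Let $\mathfrak m$ be a maximal ideal of $\overline U{}^0$. The $\overline U{}^0$-module $\overline U$ is faithful and finitely generated. By Nakayama's lemma, $\overline U/\mathfrak m\overline U$ is a nonzero finite-dimensional right $\overline U$-module, whose generator is killed by $\mathfrak m$. Passing to the dual, we see that $\mathfrak m$ corresponds to an $\ell$-weight of a finite-dimensional irreducible $\overline U$-module.

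There are only finitely many such modules. Indeed, by Proposition \ref{prop: sl2}(3), the highest $\ell$-weight of one of them is $\pm q^{\deg\pi}\pi(q^{-2}u)/\pi(u)$ for a polynomial $\pi$ with constant term $1$. Step 1 shows that $\deg\pi\leq n$ and that $\pi(u)$ divides $p(u)\pi(q^{-2}u)$. So if $1-au$ divides $\pi$ but not $p$, then $1-aq^2u$ divides $\pi$. Consequently, whenever $1-au$ divides $\pi$, some $1-aq^{2l}u$ with $0\leq l<n$ divides $p$. This leaves finitely many choices for $\pi$.

Thus the finitely generated commutative algebra $\overline U{}^0$ has finitely many maximal ideals, and it is finite-dimensional. By Step 2, so is $\overline U$.
\end{proof}

\begin{theorem}\label{thm: one relation}
Assume that $C$ is indecomposable and strongly symmetrizable, for instance that $U=\qaf$ with $\Glie$ simple. For a two-sided ideal $J$ of $U$, the following are equivalent.
\begin{itemize}
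\item[(1)] The algebra $U/J$ is finite-dimensional.
\item[(2)] For some $i\in I$, the element $h_{i,1}$ is algebraic in $U/J$.
\item[(3)] For some $i\in I$ and some sign, the modes $x^\pm_{i,m}$ with $m\in\BZ$ are linearly dependent in $U/J$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If $h_{i,1}$ is algebraic in $U/J$, then so is the operator $\mathrm{ad}\,h_{i,1}$. By \eqref{equ: h}, condition (3) then holds at every node $j$ with $b_{ij}\neq0$.

Assume (3) at the node $i$. By the anti-automorphism, we may suppose that $x_i^-[f]\in J$ for some $f\neq0$. By \eqref{equ: h}, the same holds for all multiples of $f$ in $\BC[z^{\pm1}]$. So $J$ contains the coefficients of some $p(u)x_i^-(u)$. By Proposition \ref{prop: one relation}, the image of $U_i$ is finite-dimensional. In particular $h_{i,1}$ is algebraic, and (3) holds at the neighbors of $i$.

The Dynkin diagram is connected, so every $U_j$ has finite-dimensional image. It follows that the commutative algebra $U^0$ has finite-dimensional image, and that all the currents $x_j^\pm(u)$ have polynomial annihilators in $U/J$. By Theorem \ref{thm: KM}, the images of $U^\pm$ are finite-dimensional. The triangular decomposition gives (1).
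\end{proof}

In particular, fix one node $i$. The ideals generated by the coefficients of $p(u)x_i^-(u)$ have finite codimension, and every ideal of finite codimension contains one of them.

\section{Denominators of unitriangular R-matrices}\label{sec: R}

In this section $C$ is of finite type, and $\pi_\Bp^\pm:U^\pm\to\BA_\Bp^\pm$ denote the quotient maps. We write $w$ for the spectral parameter. The lower unitriangular factor of the universal R-matrix is a sum
$$\BR^-(w)=\sum_{\beta\in\BQ_+}\BR^-_\beta(w),\qquad\BR_\beta^-(w)\in(U^-_{-\beta}\otimes U^+_\beta)[[w]].$$
Define an algebra homomorphism $\mathrm C_{\Bp,w}:U^-\to U^-((w))$ by
$$\mathrm C_{\Bp,w}(x_i[f(z)]):=x_i\Big[f(wz)\prod_a(1-wz/a)^{-m_{i,a}}\Big].$$
It is the spectral shift by $w$, followed by conjugation by the inverse of a T-series. By \cite[Theorems 2.3 and 3.3]{Z}, there are elements $\Theta_{\Bp,\beta}\in U^-_{-\beta}\otimes U^+_\beta$, the components of a Theta series evaluated at $1$, such that
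\begin{equation}\label{equ: Zhang}
(\mathrm{Id}\otimes\pi_\Bp^+)(\BR^-_\beta(w))=(\mathrm C_{\Bp,w}\otimes\pi^+_\Bp)(\Theta_{\Bp,\beta}).
\end{equation}

Let $\Bp'$ be a second tuple, with multiplicities $m'_{i,a'}$ and degrees $n_i'$. Put
$$D_i(w):=\prod_{a,a'}(1-wa'/a)^{m_{i,a}+m'_{i,a'}-1},$$
where the product runs over the pairs with $m_{i,a}>0$ and $m'_{i,a'}>0$.

\begin{cor}\label{cor: R}
The series $(\mathrm{Id}\otimes\pi^+_\Bp)(\BR^-(w))$ is the image under $\mathrm C_{\Bp,w}\otimes\mathrm{Id}$ of an element of the ordinary tensor product $U^-\otimes\BA^+_\Bp$. Moreover,
$$\prod_{i\in I}D_i(w)^{\kappa_i\min(n_i,n_i')}\times(\pi^-_{\Bp'}\otimes\pi^+_\Bp)(\BR^-(w))$$
is a polynomial in $w$ with coefficients in the finite-dimensional algebra $\BA^-_{\Bp'}\otimes\BA^+_\Bp$.
\end{cor}

\begin{proof}
By Theorem \ref{thm: finite type}, only finitely many $\beta$ contribute to \eqref{equ: Zhang}. This is the first assertion.

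Modulo $(z-a')^{m'}$, the function $(1-wz/a)^{-m}$ becomes a polynomial in $w$ after multiplication by $(1-wa'/a)^{m+m'-1}$. Hence $D_i(w)\,\pi^-_{\Bp'}(\mathrm C_{\Bp,w}(x^-_{i,k}))$ is a Laurent polynomial in $w$ for every $k$. By Theorem \ref{thm: Engel}, the component of weight $\beta$ survives both projections only if $\beta_i\leq\kappa_i\min(n_i,n'_i)$ for all $i$. So the displayed product is a Laurent polynomial. It is also a power series in $w$, hence a polynomial.
\end{proof}

The same denominator serves for all pairs of representations whose currents are annihilated by $\Bp'$ and $\Bp$ respectively. They need not be irreducible or finite-dimensional.

\begin{thebibliography}{FM2}

\bibitem[BK]{BeK} J. Beck and V. Kac, \emph{Finite-dimensional representations of quantum affine algebras at roots of unity}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[BN]{BN} J. Beck and H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

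\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[C]{C} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002).

\bibitem[CH]{CH} V. Chari and D. Hernandez, \emph{Beyond Kirillov--Reshetikhin modules}, Contemp. Math. \textbf{506} (2010).

\bibitem[CP1]{CP1} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. \textbf{142} (1991).

\bibitem[CP2]{CP2} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001).

\bibitem[DJ]{DJ} J. Ding and N. Jing, \emph{On a combinatorial identity}, Int. Math. Res. Not. (2000).

\bibitem[E]{E} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups \textbf{5} (2000).

\bibitem[FT]{FT} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330} (2019).

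\bibitem[FM1]{FM1} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem[FM2]{FM2} E. Frenkel and E. Mukhin, \emph{The Hopf algebra $\mathrm{Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. \textbf{8} (2002).

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem[GW]{GW} S. Gautam and C. Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, arXiv:2009.06427.

\bibitem[H]{H} D. Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups \textbf{10} (2005).

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

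\bibitem[J]{J} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Na]{Na} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[N1]{N1} A. Negu\c{t}, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

\bibitem[N2]{N2} A. Negu\c{t}, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv preprint (2025).

\bibitem[NT]{NT} A. Negu\c{t} and A. Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via Lyndon words}, Adv. Math. \textbf{439} (2024).

\bibitem[Y]{Y} C. A. S. Young, \emph{Quantum loop algebras and $\ell$-root operators}, arXiv:1206.6657.

\bibitem[Z]{Z} H. Zhang, \emph{Unitriangular R-matrices of quantum affine algebras and Yangians via Theta series}, arXiv preprint (July 2026).

\end{thebibliography}

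\end{document}
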